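\documentclass[11pt,letterpaper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Global Convergence Analysis of Online BFGS:\\ A Counterexample and the Sharp Noise Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Online BFGS runs the BFGS update on stochastic gradients and forms each curvature pair from one sample. Its known guarantees need a regularized update, a limited memory, or an assumed bound on the Hessian approximations. We analyze the unmodified method when every sample function is $\mu$-strongly convex with an $L$-Lipschitz gradient. First, it need not converge to the minimizer. For every $\kappa=L/\mu>1$ there are two-dimensional quadratic problems on which, with standard diminishing step sizes, it converges to a non-optimal point with probability arbitrarily close to one. For $\kappa\le3$ this happens from every initial matrix. Second, we find the exact size of the failure. If the gradient noise has standard deviation $\sigma$ and is not concentrated near a hyperplane, the method drives the gradient norm down to $\frac{\kappa-1}{2\sqrt\kappa}\sigma$, and this constant cannot be lowered. Third, for nondegenerate noise and Lipschitz Hessians, a large enough fixed mini-batch restores convergence, at rate $\mathcal O(t^{-\gamma})$ for every $\gamma<1$. The positive results hold almost surely on runs that stay where the noise condition holds, an event whose probability tends to one for small steps.
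\end{abstract}

\section{Introduction}

We study the stochastic convex problem
\begin{equation}\label{eq:problem}
\min_{x\in\mathbb R^d}F(x):=\E f(x,\xi),
\end{equation}
where only gradients of sampled functions $f(\cdot,\xi)$ are available. The basic quasi-Newton method for \eqref{eq:problem} is online BFGS, introduced by Schraudolph, Yu and G\"unter \cite{SYG07}. It replaces the line search by diminishing step sizes and evaluates both gradients in a curvature pair on the same sample. For strongly convex samples this keeps the Hessian approximations positive definite. It does not keep their eigenvalues away from zero or infinity, as the usual proofs in stochastic approximation require.

The literature has worked around this difficulty. Sunehag et al.\ \cite{STVS09} prove convergence under eigenvalue bounds. The RES method of Mokhtari and Ribeiro \cite{MR14} enforces such bounds by regularizing the matrix and its inverse. Limited-memory methods obtain them by discarding old pairs \cite{MR15,BHNS16,MNJ16,WMGL17}. Curtis \cite{Cur16} uses the self-correcting property of BFGS, but damps the pairs and assumes bounds on the conditional moments of the steps. Other analyses let the batch size grow \cite{ZGG17,BMNST18}. Xie, Byrd and Nocedal \cite{XBN20} show that a modified BFGS method with a line search reaches a neighborhood of the solution under bounded errors. To our knowledge, it has remained undecided whether the original full-memory method converges with a fixed batch size.

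With exact gradients, BFGS needs no eigenvalue bounds. This goes back to Powell \cite{Pow76} and to the trace--determinant potential of Byrd and Nocedal \cite{BN89}. Jin, Jiang and Mokhtari \cite{JJM24} obtained explicit global rates from that potential. Their idea is to measure it against a freely chosen weight matrix, bound only the \emph{product} of the per-iteration quantities, and then apply the inequality of arithmetic and geometric means. Related guarantees appear in \cite{Rod24,DJYZ26}, and recent counterexamples concern DFP \cite{LWWZY26} and nonconvex objectives \cite{Dia26}. All of these works use exact gradients.

\medskip\noindent\textbf{Contributions.} We carry the idea of \cite{JJM24} over to online BFGS and settle its convergence. The answer is governed by
\begin{equation}\label{eq:K}
K:=\frac{(\kappa+1)^2}{4\kappa},\qquad \Gamma:=\sqrt{K-1}=\frac{\kappa-1}{2\sqrt\kappa},\qquad\kappa:=\frac L\mu,
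\end{equation}
where $K$ is the Kantorovich constant. With a suitable weight, the potential shows that the squared cosines between the steps and the negative \emph{sampled} gradients have geometric mean at least $1/K$ asymptotically. We add two ingredients. One is an inequality that turns this into progress along the \emph{true} gradient when the signal-to-noise ratio exceeds $\Gamma$. The other is a second determinant potential, which controls long steps in the absence of a line search. We then construct problems on which the method stalls at a signal-to-noise ratio arbitrarily close to $\Gamma$. Finally, a change of weight shows that a fixed mini-batch can remove the obstruction. Table~\ref{tab} lists the results.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|c|}
\hline
Setting & Conclusion & Theorem\\
\hline\hline
Noise not concentrated near a hyperplane & $\liminf_t\big(\|\nabla F(x_t)\|-\Gamma\sigma(x_t)\big)\le0$ & \ref{thm:upper}\\
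\hline
A planar quadratic, any $\kappa>1$ & $x_t\to\bar x$, $\|\nabla F(\bar x)\|>(1-2\varepsilon)\Gamma\sigma(\bar x)$ & \ref{thm:lower}\\
\hline
Nondegenerate noise, large fixed batch & $F(x_t)-F(x_*)=\mathcal O(t^{-\gamma})$, all $\gamma<1$ & \ref{thm:batch}\\
\hline
\end{tabular}
\caption{Results for unmodified online BFGS. Here $\sigma(x)$ is the standard deviation of the stochastic gradient. The theorems specify the step sizes and the events on which the conclusions hold.}
\label{tab}
\end{table}

\medskip\noindent\textbf{Notation.} The Euclidean and operator norms are both written $\|\cdot\|$, and $\mathbb S^d_{++}$ is the cone of symmetric positive definite matrices. The minimizer of $F$ is $x_*$, and $\Delta_t:=F(x_t)-F(x_*)$. We write $\E_t$ for expectation given $\xi_0,\dots,\xi_{t-1}$. The constant $C$ may change from line to line.

\section{Preliminaries}

Let $g(x,\xi):=\nabla_xf(x,\xi)$ and $\sigma(x)^2:=\E\|g(x,\xi)-\nabla F(x)\|^2$.

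\begin{assumption}\label{as:f}
Every $f(\cdot,\xi)$ is $\mu$-strongly convex with an $L$-Lipschitz gradient, where $0<\mu<L$. Moreover, $F$ is finite, $\E g(x,\xi)=\nabla F(x)$, and $\sigma(x_*)<\infty$.
\end{assumption}

\begin{assumption}\label{as:eta}
The step sizes $\eta_t>0$ are deterministic and nonincreasing, with $\sum_t\eta_t=\infty$ and $\sum_t\eta_t^2<\infty$.
\end{assumption}

\noindent\underline{\textbf{Online BFGS Update.}} Start from $x_0\in\mathbb R^d$ and $B_0\in\mathbb S^d_{++}$, and draw independent samples $\xi_0,\xi_1,\dots$. With $H_t:=B_t^{-1}$, set
\begin{gather}
g_t=g(x_t,\xi_t),\qquad s_t=-\eta_tH_tg_t,\qquad x_{t+1}=x_t+s_t,\qquad y_t=g(x_{t+1},\xi_t)-g_t,\notag\\
B_{t+1}=B_t-\frac{B_ts_ts_t^\top B_t}{s_t^\top B_ts_t}+\frac{y_ty_t^\top}{y_t^\top s_t}=B_t-\frac{g_tg_t^\top}{g_t^\top H_tg_t}+\frac{y_ty_t^\top}{y_t^\top s_t}.\label{eq:bfgs}
\end{gather}
If $g_t=0$, put $B_{t+1}=B_t$. This is the method of \cite{SYG07} with its optional damping switched off. Assumption~\ref{as:f} gives the standard inequalities \cite[Section 2.1]{Nes04}
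\begin{equation}\label{eq:pair}
\mu\|s_t\|^2\le y_t^\top s_t,\qquad\|y_t\|^2\le Ly_t^\top s_t,\qquad\|y_t\|^2+\mu L\|s_t\|^2\le(L+\mu)\,y_t^\top s_t .
\end{equation}
In particular, every $B_t$ is positive definite.

\medskip\noindent\underline{\textbf{Noise Condition.}} Our upper bound uses a condition on a Borel set $\cD\subseteq\mathbb R^d$. We write $\cE$ for the event that $x_t\in\cD$ for all $t$.

\begin{assumption}\label{as:noise}
There are $\epsilon_0>0$ and $p<K^{-2}$ such that, for all $x\in\cD$ and all unit vectors $u$,
\[
\Prob\big(|u^\top g(x,\xi)|\le\epsilon_0\|g(x,\xi)\|\big)\le p .
\]
\end{assumption}

\begin{remark}\label{rem:compact}
For compact $\cD$ it suffices that $\Prob(u^\top g(x,\xi)=0)<K^{-2}$ for every $x\in\cD$ and unit $u$. This holds, for example, if the stochastic gradient has a density. Indeed, if Assumption~\ref{as:noise} fails, there are $(x_k,u_k)\to(x,u)$ with $\Prob(|u_k^\top g(x_k,\xi)|\le\epsilon_k\|g(x_k,\xi)\|)\ge K^{-2}-\epsilon_k$ and $\epsilon_k\to0$. Continuity of $g(\cdot,\xi)$ and Fatou's lemma then give $\Prob(u^\top g(x,\xi)=0)\ge K^{-2}$.
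\end{remark}

\section{Convergence Analysis}

Following \cite{JJM24}, fix a weight $P\in\mathbb S^d_{++}$ and define
\[
\hat g_t=P^{-1/2}g_t,\quad\hat s_t=P^{1/2}s_t,\quad\hat y_t=P^{-1/2}y_t,\quad\hat B_t=P^{-1/2}B_tP^{-1/2},\quad\hat H_t=\hat B_t^{-1}.
\]
The potential of \cite{BN89} is $\Psi(A):=\Tr A-d-\log\det A\ge0$. Let $\theta_t$ be the angle between $\hat g_t$ and $-\hat s_t$, and put
\[
q_t:=\frac{\hat s_t^\top\hat B_t\hat s_t}{\|\hat s_t\|^2},\qquad m_t:=\frac{\hat y_t^\top\hat s_t}{\|\hat s_t\|^2},\qquad\chi_t:=\frac{\|\hat y_t\|^2}{\hat y_t^\top\hat s_t}-1-\log m_t .
\]
The number $\chi_t$ measures how far the sampled curvature is from $P$.

To describe the true gradient, let $v_t$ be the unit vector along $P^{-1/2}\nabla F(x_t)$, or a fixed unit vector if $x_t=x_*$. Let $\psi_t$ be the angle between $\hat g_t$ and $v_t$, and define
\[
\cA_t:=\E_t\cos^2\psi_t,\qquad h_t:=\min\{1,\,v_t^\top\hat H_tv_t\}.
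\]
When $g_t=0$ we set $\theta_t=q_t=\chi_t=0$ and $\psi_t=\pi/2$. The gain $h_t$ controls the expected first-order decrease of $F$, because
\begin{equation}\label{eq:gain}
\nabla F(x_t)^\top H_t\nabla F(x_t)\ge h_t\,\|P^{-1/2}\nabla F(x_t)\|^2 .
\end{equation}

\subsection{Intermediate Results}

The first statement holds on every sample path. Part (a) is the argument of \cite{BN89,JJM24}. Part (b) identifies the weight that yields the sharp constant.

\begin{proposition}\label{pr:angle}
Suppose Assumption~\ref{as:f} holds.
\begin{enumerate}
\item[(a)] For every $P\in\mathbb S^d_{++}$ and $T\ge1$,
\[
\frac1T\sum_{t<T}\cos\theta_t\ge\exp\Big(-\frac{\Psi(\hat B_0)+\sum_{t<T}\chi_t}{2T}\Big),\qquad\sum_{t<T}q_t\le\Tr\hat B_0+TL\|P^{-1}\|.
\]
\item[(b)] If $P=\frac{L+\mu}2I$, then $\chi_t\le\log K$ for all $t$.
\end{enumerate}
\end{proposition}

With exact gradients, good angles mean progress. Here they could be due entirely to the noise, while $H_t$ nearly annihilates $\nabla F(x_t)$. The next result quantifies when this is impossible.

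\begin{proposition}\label{pr:gain}
Suppose Assumption~\ref{as:f} holds, and fix $P$. Let $\bar\chi:=\limsup_T\frac1T\sum_{t<T}\chi_t$ and $\underline{\cA}:=\liminf_t\cA_t$. Then, almost surely,
\[
\liminf_{T\to\infty}\frac1T\sum_{t<T}h_t\ \ge\ \frac{\big(e^{-\bar\chi/2}-\sqrt{1-\underline{\cA}}\,\big)_+^2}{1+L\|P^{-1}\|}.
\]
\end{proposition}

The potential $\Psi$ penalizes large eigenvalues of $H_t$ only logarithmically. That is too weak without a line search, so we also track $\det(I+\lambda H_t)$ for a small $\lambda>0$. This gives the following stability result.

\begin{proposition}\label{pr:stable}
Suppose Assumptions~\ref{as:f}--\ref{as:noise} hold. There is a constant $C$, independent of the step sizes, for which the following hold.
\begin{enumerate}
\item[(a)] $\E\big[\|H_t\|^2\,\mathbf 1\{x_0,\dots,x_t\in\cD\}\big]\le C$ for all $t$.
\item[(b)] Almost surely on $\cE$, $F(x_t)$ converges and $\sum_t\eta_t\nabla F(x_t)^\top H_t\nabla F(x_t)<\infty$.
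\item[(c)] If $\cD\supseteq\{x:F(x)\le F(x_0)+1\}$, then $\Prob(\cE)\ge1-C\sum_t\eta_t^2$.
\end{enumerate}
\end{proposition}

\section{Global Convergence to the Noise Threshold}\label{sec:upper}

We first take $P=\frac{L+\mu}2I$. This needs no regularity of the Hessians and no condition on $B_0$.

\begin{theorem}\label{thm:upper}
Suppose Assumptions~\ref{as:f}--\ref{as:noise} hold. For every $x_0\in\cD$ and $B_0\in\mathbb S^d_{++}$, almost surely on $\cE$, the values $F(x_t)$ converge and
\begin{equation}\label{eq:upper}
\liminf_{t\to\infty}\Big(\|\nabla F(x_t)\|-\frac{\kappa-1}{2\sqrt\kappa}\,\sigma(x_t)\Big)\le0 .
\end{equation}
In particular, if $x_t\to\bar x$, then $\|\nabla F(\bar x)\|\le\Gamma\sigma(\bar x)$. If $\sigma\le\bar\sigma$ on $\cD$, then $\lim_t\Delta_t\le\Gamma^2\bar\sigma^2/(2\mu)$.
\end{theorem}

If Assumption~\ref{as:noise} holds on $\mathbb R^d$, the conclusion holds with probability one. If it holds on a sublevel set, Proposition~\ref{pr:stable}(c) bounds the probability of $\cE$.

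\begin{remark}
The method is invariant under linear changes of variables, so Theorem~\ref{thm:upper} applies in any Euclidean norm. Thus $\kappa$ measures how much the sample Hessians vary around a common matrix, and the threshold is the product of curvature variation and gradient noise.
\end{remark}

\section{Non-convergence and Sharpness of the Threshold}\label{sec:lower}

The threshold in \eqref{eq:upper} does not shrink with the step size, unlike the error of stochastic gradient descent. We now show that it is attained. Fix $0<\mu<L$ and $\varepsilon\in(0,\frac12)$, and set
\[
a=\frac{2L\mu}{L+\mu},\qquad b=\Gamma a,\qquad c=L+\mu-a,\qquad G=(1-\varepsilon)\Gamma .
\]
Let $\xi=(\omega,\zeta)$, where $\omega$ is a uniform sign and $\zeta$ is independent and uniform on $\{1\le|\zeta|\le1+\varepsilon\}$. For $x=(X,Y)\in\mathbb R^2$ define
\begin{equation}\label{eq:example}
f(x,\xi)=\tfrac12(aX^2+cY^2)+\omega bX\,(Y-G/c)+\zeta X .
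\end{equation}
The Hessian $J_\omega=\left(\begin{smallmatrix}a&\omega b\\\omega b&c\end{smallmatrix}\right)$ has trace $L+\mu$ and determinant $a(L+\mu)-Ka^2=L\mu$, so Assumption~\ref{as:f} holds. Also $F(x)=\frac12(aX^2+cY^2)$ and $x_*=0$. At the point $z:=(0,G/c)$, the stochastic gradient is $(\zeta,G)$.

\begin{theorem}\label{thm:lower}
For problem \eqref{eq:example} there is a closed ball $\cD$ centered at $z$ on which Assumption~\ref{as:noise} holds and
\[
\|\nabla F(x)\|>(1-2\varepsilon)\,\Gamma\,\sigma(x).
\]
In particular, $x_*\notin\cD$. Let $\eta_t=\bar\eta(t+t_0)^{-\alpha}$, with any $\bar\eta>0$ and $\alpha\in(\frac12,1]$.
\begin{enumerate}
\item[(a)] There is a nonempty open set of pairs $(x_0,B_0)$ for which, for all sufficiently large $t_0$, the following holds with probability at least $1-\varepsilon$: the iterates stay in $\cD$, they converge, and $\liminf_t\|B_t\|/t>0$.
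\item[(b)] If $\kappa\le3$, the same holds for $x_0=z$, every $B_0\in\mathbb S^2_{++}$, and all sufficiently large $t_0$.
\end{enumerate}
\end{theorem}

Online BFGS can therefore fail on an arbitrarily well-conditioned quadratic with bounded noise, even from $B_0=I$. Moreover, the constant in \eqref{eq:upper} is optimal for every $\kappa>1$.

The mechanism is visible in \eqref{eq:bfgs}. Suppose the second diagonal entry of $B_t$ is very large, so that $s_t$ is nearly horizontal. Near $z$, the update adds about $b^2/a=a\Gamma^2$ to this entry and removes at most about $aG^2$. Neither amount depends on how large the entry already is. As $G<\Gamma$, the entry grows linearly, and the total vertical motion is of order $\sum_t\eta_t/t<\infty$. Most of the proof consists in showing that the steps stay horizontal.

\begin{remark}
The density of $\zeta$ is used only to verify Assumption~\ref{as:noise}. With $\zeta=\pm1$, the same proof gives non-convergence on an average of four quadratics.
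\end{remark}

\section{Exact Convergence with a Fixed Mini-Batch}\label{sec:batch}

Now let each iteration use the average of $N$ independent sample functions. Theorem~\ref{thm:upper} brings the iterates within distance $\mathcal O(N^{-1/2})$ of $x_*$. As in the second phase of \cite{JJM24}, we then switch the weight to $P=\nabla^2F(x_*)$. This makes $\bar\chi=\mathcal O(1/N)$, whereas nondegenerate noise keeps $\cA_t$ above a constant independent of $N$.

\begin{theorem}\label{thm:batch}
Suppose Assumptions~\ref{as:f} and~\ref{as:eta} hold, every $f(\cdot,\xi)$ has an $M$-Lipschitz Hessian, and $\E\|g(x_*,\xi)\|^4<\infty$. Let $\cD$ be a compact set on which the covariance of $g(x,\xi)$ is positive definite. There are $N_0$ and $\bar\eta_0$, depending only on the problem and $\cD$, such that the following hold for every $N\ge N_0$, $x_0\in\cD$ and $B_0\in\mathbb S^d_{++}$.
\begin{enumerate}
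\item[(a)] The mini-batch gradient satisfies Assumption~\ref{as:noise}, and $x_t\to x_*$ almost surely on $\cE$.
\item[(b)] If $\eta_t=\bar\eta/(t+t_0)$ with $\bar\eta\ge\bar\eta_0$, then $\Delta_t=\mathcal O(t^{-\gamma})$ for every $\gamma<1$, almost surely on $\cE$.
\end{enumerate}
\end{theorem}

The noise need not have a density, so finite sums are covered. For $\cD=\{F\le F(x_0)+1\}$ and the steps in (b), Proposition~\ref{pr:stable}(c) gives $\Prob(\cE)=1-\mathcal O(1/t_0)$.

\section{Conclusions, Limitations, and Future Directions}

Unmodified online BFGS is not globally convergent under the usual assumptions on strongly convex samples. It can stall because its Hessian approximation grows without bound, and the worst signal-to-noise ratio at which it stalls is $(\kappa-1)/(2\sqrt\kappa)$. For nondegenerate noise, a large fixed batch prevents this.

The counterexample needs no extra hypothesis. The upper bound needs Assumption~\ref{as:noise}, and both positive theorems are stated on the event $\cE$. We do not know whether these restrictions can be removed. The rate in Theorem~\ref{thm:batch} is asymptotic, and our bound on $\E\|H_t\|^2$ is exponential in $d$. Polynomial finite-time bounds and the smallest sufficient batch size remain to be determined.

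\appendix
\section*{Appendix}

We use the theorem of Robbins and Siegmund \cite{RS71} in the following form. Let $U_t,a_t,b_t,c_t\ge0$ be adapted, with $\E_tU_{t+1}\le(1+a_t)U_t+b_t-c_t$. Then, almost surely on $\{\sum_t(a_t+b_t)<\infty\}$, the sequence $U_t$ converges and $\sum_tc_t<\infty$.

\section{Proof of Proposition~\ref{pr:angle}}

Iterations with $g_t=0$ satisfy the inequalities below trivially, so let $g_t\ne0$. The weighted quantities also obey \eqref{eq:bfgs}, and $\hat B_t\hat s_t=-\eta_t\hat g_t$. The trace and determinant formulas for the BFGS update \cite{BN89} read
\[
\Tr\hat B_{t+1}=\Tr\hat B_t-\frac{q_t}{\cos^2\theta_t}+\frac{\|\hat y_t\|^2}{\hat y_t^\top\hat s_t},\qquad\det\hat B_{t+1}=\frac{m_t}{q_t}\det\hat B_t .
\]
Using $u-1\ge\log u$ with $u=q_t/\cos^2\theta_t$, we obtain
\[
\Psi(\hat B_{t+1})-\Psi(\hat B_t)=\chi_t-\Big(\frac{q_t}{\cos^2\theta_t}-1-\log q_t\Big)\le\chi_t+\log\cos^2\theta_t .
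\]
Summing and using $\Psi\ge0$ gives $\prod_{t<T}\cos^2\theta_t\ge\exp(-\Psi(\hat B_0)-\sum_{t<T}\chi_t)$. The inequality of arithmetic and geometric means yields the first claim of (a). For the second, sum the trace formula and use $\|\hat y_t\|^2\le L\|P^{-1}\|\,\hat y_t^\top\hat s_t$, which follows from \eqref{eq:pair}.

For $P=\frac{L+\mu}2I$, the last inequality in \eqref{eq:pair} becomes $\|\hat y_t\|^2/\hat y_t^\top\hat s_t\le2-1/(Km_t)$. Hence
\[
\chi_t\le\Big(1-\frac1{Km_t}+\log\frac1{Km_t}\Big)+\log K\le\log K .\qquad\qed
\]

\section{Proof of Proposition~\ref{pr:gain}}

Let $g_t\neq0$, and drop the index $t$. Write $\hat g=(v^\top\hat g)v+g_\perp$, so that $\|g_\perp\|=\|\hat g\|\sin\psi$. The Cauchy--Schwarz inequality, applied in the Euclidean and in the $\hat H$ inner product, gives
\[
\hat g^\top\hat H\hat g=g_\perp^\top\hat H\hat g+(v^\top\hat g)\,v^\top\hat H\hat g\le\|\hat g\|\|\hat H\hat g\|\sin\psi+\|\hat g\|\sqrt{v^\top\hat Hv}\,\sqrt{\hat g^\top\hat H\hat g}.
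\]
Divide by $\|\hat g\|\|\hat H\hat g\|$ and note that $q=\hat g^\top\hat H\hat g/\|\hat H\hat g\|^2$. We get $\cos\theta\le\sin\psi+(q\,v^\top\hat Hv)^{1/2}$. Consequently,
\[
\cos\theta_t\le\sin\psi_t+\sqrt{h_t(1+q_t)} .
\]
This last inequality is trivially true if $h_t=1$ or $g_t=0$. Average it over $t<T$, and apply Proposition~\ref{pr:angle}(a) and the Cauchy--Schwarz inequality:
\[
\exp\Big(-\frac{\Psi(\hat B_0)+\sum_{t<T}\chi_t}{2T}\Big)\le\frac1T\sum_{t<T}\sin\psi_t+\Big(\frac1T\sum_{t<T}h_t\Big)^{1/2}\Big(1+L\|P^{-1}\|+\frac{\Tr\hat B_0}T\Big)^{1/2}.
\]
By Jensen's inequality, $\E_t\sin\psi_t\le\sqrt{1-\cA_t}$. The strong law for bounded martingale differences then gives $\limsup_T\frac1T\sum_{t<T}\sin\psi_t\le\sqrt{1-\underline{\cA}}$ almost surely. The claim follows on letting $T\to\infty$.\qed

\section{Proof of Proposition~\ref{pr:stable}}

For $\lambda>0$ define
\[
\Phi_t:=\det(I+\lambda H_t)=\frac{\det(B_t+\lambda I)}{\det B_t},\qquad K_\lambda:=\frac{(L+\mu+\lambda)^2}{4L\mu}.
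\]

\begin{lemma}\label{lem:Phi}
We have $\Phi_{t+1}\le K_\lambda\Phi_t\min\{1,\ \|g_t\|/(\lambda\|H_tg_t\|)\}$, where the minimum is read as $1$ if $g_t=0$.
\end{lemma}

\begin{proof}
The case $g_t=0$ is clear. Otherwise drop the index, scale $(s,y)$ so that $\|s\|=1$, and put $m=y^\top s$. Let $B^\circ=B-Bss^\top B/s^\top Bs\succeq0$. The matrix determinant lemma and the identity $B-B(B+\lambda I)^{-1}B=\lambda B(B+\lambda I)^{-1}$ give
\[
\frac{\det(B^\circ+\lambda I)}{\det(B+\lambda I)}=\frac{\lambda\,s^\top B(B+\lambda I)^{-1}s}{s^\top Bs},\qquad\frac{\det(B_++\lambda I)}{\det(B^\circ+\lambda I)}\le1+\frac{\|y\|^2}{\lambda m}.
\]
Since $\det B_+/\det B=m/s^\top Bs$, it follows that
\[
\frac{\Phi_+}\Phi\le\frac{\lambda+\|y\|^2/m}m\cdot s^\top B(B+\lambda I)^{-1}s .
\]
By \eqref{eq:pair}, the first factor is at most $(\lambda+L+\mu)/m-L\mu/m^2\le K_\lambda$. The second is at most $\min\{1,s^\top Bs/\lambda\}$, and $s^\top Bs=g^\top Hg/\|Hg\|^2\le\|g\|/\|Hg\|$.
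\end{proof}

(a) Since $K_\lambda\to K$ as $\lambda\to0$, we can fix $\lambda$ and then $R$ so that $\varrho:=K_\lambda^2\big(p+(\lambda\epsilon_0R)^{-2}\big)<1$. Let $x_t\in\cD$, and apply Assumption~\ref{as:noise} to a top unit eigenvector $u$ of $H_t$. With conditional probability at least $1-p$,
\[
\|H_tg_t\|\ge\|H_t\|\,|u^\top g_t|>\epsilon_0\|H_t\|\|g_t\| .
\]
If $\|H_t\|\ge R$, Lemma~\ref{lem:Phi} therefore gives $\E_t\Phi_{t+1}^2\le\varrho\,\Phi_t^2$. If $\|H_t\|<R$, it gives $\Phi_{t+1}\le K_\lambda(1+\lambda R)^d$. With $I_t=\mathbf 1\{x_0,\dots,x_t\in\cD\}$ we conclude that $\E[\Phi_{t+1}^2I_{t+1}]\le\varrho\,\E[\Phi_t^2I_t]+C$. This proves (a), because $\lambda\|H_t\|\le\Phi_t$.

(b) Smoothness of $F$ gives
\begin{equation}\label{eq:smooth}
\Delta_{t+1}\le\Delta_t-\eta_t\nabla F(x_t)^\top H_tg_t+\tfrac L2\eta_t^2\|H_t\|^2\|g_t\|^2 .
\end{equation}
Also $\E_t\|g_t\|^2\le2\sigma(x_*)^2+2L^2\|x_t-x_*\|^2\le C(1+\Delta_t)$. Thus
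\begin{equation}\label{eq:descent}
\E_t\Delta_{t+1}\le\Delta_t-\eta_t\nabla F(x_t)^\top H_t\nabla F(x_t)+C\eta_t^2\|H_t\|^2(1+\Delta_t).
\end{equation}
By (a), $\sum_t\eta_t^2\|H_t\|^2<\infty$ almost surely on $\cE$. The Robbins--Siegmund theorem gives (b).

(c) Stop the process when $F(x_t)$ first exceeds $F(x_0)+1$. Until then $x_t\in\cD$, and $\|\nabla F(x_t)\|$ and $\E_t\|g_t\|^2$ are bounded. By \eqref{eq:smooth}, $\Delta_t-\Delta_0$ is at most the sum of two processes. One is the martingale with increments $-\eta_t\nabla F(x_t)^\top H_t(g_t-\nabla F(x_t))$. The other is the increasing process with increments $\frac L2\eta_t^2\|H_t\|^2\|g_t\|^2$. By (a), the second moment of the former and the mean of the latter are at most $C\sum_t\eta_t^2$. By the inequalities of Doob and Markov, both stay below $\frac12$ outside an event of probability $C\sum_t\eta_t^2$.\qed

\section{Proofs in Section~\ref{sec:upper}}

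\begin{lemma}\label{lem:abel}
Let $h_t\in[0,1]$ satisfy $\liminf_T\frac1T\sum_{t<T}h_t>\underline h>0$, and let $\eta_t>0$ be nonincreasing. There is $C<\infty$ such that, for all $0\le j<T$,
\[
\sum_{t=j}^{T-1}\eta_th_t\ge\underline h\sum_{t=j}^{T-1}\eta_t-(C+j)\eta_j .
\]
\end{lemma}

\begin{proof}
The sums $S_t=\sum_{k<t}(h_k-\underline h)$ lie in $[-C,t]$ for some $C$. Summation by parts gives
\[
\sum_{t=j}^{T-1}\eta_t(h_t-\underline h)=\eta_{T-1}S_T-\eta_jS_j+\sum_{t=j+1}^{T-1}(\eta_{t-1}-\eta_t)S_t\ge-(C+j)\eta_j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $P=\frac{L+\mu}2I$. Then $\|\nabla F(x_t)\|=\E_t[\|g_t\|\cos\psi_t]$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:snr}
\|\nabla F(x_t)\|^2\le\cA_t\big(\|\nabla F(x_t)\|^2+\sigma(x_t)^2\big).
\end{equation}
Consider a path in $\cE$ on which Propositions~\ref{pr:gain} and~\ref{pr:stable}(b) hold. Since $F(x_t)$ converges, $x_t$ and $\sigma(x_t)$ are bounded. Suppose \eqref{eq:upper} fails. Then there are $\epsilon>0$ and $\Gamma'>\Gamma$ such that $\|\nabla F(x_t)\|\ge\max\{\epsilon,\Gamma'\sigma(x_t)\}$ for all large $t$. By \eqref{eq:snr} and Proposition~\ref{pr:angle}(b),
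\[
\sqrt{1-\underline{\cA}}\le(1+\Gamma'^2)^{-1/2}<K^{-1/2}\le e^{-\bar\chi/2}.
\]
Proposition~\ref{pr:gain} and Lemma~\ref{lem:abel} now give $\sum_t\eta_th_t=\infty$. By \eqref{eq:gain}, this contradicts Proposition~\ref{pr:stable}(b). The last two claims follow from the continuity of $\sigma$ and from $\Delta_t\le\|\nabla F(x_t)\|^2/(2\mu)$.
\end{proof}

\section{Proofs in Section~\ref{sec:lower}}

In this appendix a subscript $+$ denotes the next iterate. Constants in $\mathcal O(\cdot)$ depend only on $\mu$, $L$ and $\varepsilon$.

\subsection{The Update in Coordinates}

Each $B\in\mathbb S^2_{++}$ corresponds to unique $\delta,\beta>0$ and $w\in\mathbb R$ through
\[
B=\begin{pmatrix}\delta+\beta w^2&-\beta w\\-\beta w&\beta\end{pmatrix},\qquad H=\frac1\delta\begin{pmatrix}1&w\\w&w^2\end{pmatrix}+\frac1\beta\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
Let $e:=Y-G/c$. The stochastic gradient has components
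\[
g_X=\zeta+aX+\omega be,\qquad g_Y=G+ce+\omega bX .
\]
With $n:=g_X+wg_Y$, the iterate moves by
\begin{equation}\label{eq:xstep}
X_+-X=-\eta n/\delta,\qquad Y_+-Y=w(X_+-X)-\eta g_Y/\beta .
\end{equation}
If $n\ne0$, the step is parallel to $(1,\tau)$, where $\tau:=w+\delta g_Y/(\beta n)$. The matrix update is invariant under a common scaling of $s$ and $y$, so we may take $s=(1,\tau)$ and $y=J_\omega s$. Then $m:=y^\top s=a+2\omega b\tau+c\tau^2$, and
\begin{equation}\label{eq:Bstep}
\begin{gathered}
\beta_+=\beta+\frac{(\omega b+c\tau)^2}m-\frac{g_Y^2}{n^2/\delta+g_Y^2/\beta},\\
w_+=\tau-\frac{\omega b+c\tau}{\beta_+},\qquad\delta_+=m-\frac{(\omega b+c\tau)^2}{\beta_+}.
\end{gathered}
\end{equation}
The first formula is the $(2,2)$ entry of \eqref{eq:bfgs}. The second is the second row of $B_+s=y$, and the third is $s^\top B_+s=m$.

For any $s\ne0$ and $y=J_\omega s$, the Cauchy--Schwarz inequality gives $y_X^2\le a\,y^\top s$ and $y_Y^2\le c\,y^\top s$. In particular, $\beta_+\le\beta+c$ always.

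Suppose that $|w|$, $\delta$, $|g_Y|$ and $1/|n|$ are $\mathcal O(1)$ for all values of the sample, and that $\beta$ is large. Then $\tau=w+\mathcal O(1/\beta)$ and $\beta_+=\beta+\mathcal O(1)$. With $\varphi:=\E_t[g_Y/n]$, the formulas \eqref{eq:Bstep} give
\begin{equation}\label{eq:wstep}
\begin{gathered}
w_+-w=\mathcal O(1/\beta),\qquad\E_t[w_+-w]=\frac{\delta\varphi-cw}\beta+\mathcal O(\beta^{-2}),\\
\delta_+=a+\mathcal O(|w|+1/\beta).
\end{gathered}
\end{equation}

\subsection{One-Step Estimates near \texorpdfstring{$z$}{z}}

Call a state \emph{regular} if $\|x-z\|\le r$, $|w|\le r$, $|\delta-a|\le r$ and $\beta\ge1/r$. We now fix $r$ small enough for all the statements of this subsection, and let $\cD$ be the closed ball of radius $r$ around $z$.

We have $\|\nabla F(z)\|/\sigma(z)\ge G/(1+\varepsilon)>(1-2\varepsilon)\Gamma$, so the strict inequality holds throughout $\cD$. Also $g_Y\ne0$ on $\cD$, and $g_X$ has a density given $\omega$. Hence $\Prob(u^\top g=0)=0$ for every unit $u$, and Remark~\ref{rem:compact} yields Assumption~\ref{as:noise}.

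In a regular state $|n|\ge\frac12$, so \eqref{eq:wstep} applies. Moreover,
\begin{equation}\label{eq:growth}
\beta_+-\beta=a\Gamma^2-aG^2/\zeta^2+\mathcal O(r)\ge\nu:=\tfrac a2(\Gamma^2-G^2)>0 .
\end{equation}
The function $\varphi$ is smooth in $(X,w,e)$. It vanishes when $X=w=0$, because $g_Y$ is then deterministic and $n=\zeta+\omega be$ is symmetric. At the origin, $\partial_X\varphi=-aGk$ and $\partial_w\varphi=-G^2k$, where $k=\E\zeta^{-2}$. Put
\[
c'=c+aG^2k,\qquad A=G/a,\qquad A'=a^2Gk/c',\qquad\ell=|X|+|w| .
\]
Then \eqref{eq:xstep} and \eqref{eq:wstep} give
\begin{align*}
\E_t[X_+-X]&=-\eta\big(X+Aw+\mathcal O(r\ell)\big),\\
\E_t[w_+-w]&=-\frac{c'}\beta\big(w+A'X+\mathcal O(r\ell)\big)+\mathcal O(\beta^{-2}).
\end{align*}
Since $AA'=aG^2k/c'<1$, we can choose $\Lambda\in(A,1/A')$. Put $U=X/\Lambda$. For small $r$ there is $\vartheta\in(0,1)$ such that, in every regular state,
\begin{equation}\label{eq:contract}
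\begin{aligned}
\big|\E_tU_+-(1-\eta)U\big|&\le\vartheta\,\eta\max\{|U|,|w|\},\\
\big|\E_tw_+-(1-c'/\beta)w\big|&\le\vartheta\,(c'/\beta)\max\{|U|,|w|\}+\mathcal O(\beta^{-2}).
\end{aligned}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lower}(a)}

Part (a) follows from the next lemma, whose initial conditions define an open set.

\begin{lemma}\label{lem:trap}
Given $\bar\eta$ and $\alpha$, there are $\rho,\underline\beta>0$ such that the following holds for every $\bar\beta>\underline\beta$ and all sufficiently large $t_0$. Suppose
\begin{equation}\label{eq:init}
|U_0|<\rho/2,\quad|w_0|<\rho/2,\quad|e_0|<\rho,\quad|\delta_0-a|<r,\quad\underline\beta<\beta_0<\bar\beta .
\end{equation}
Then, with probability at least $1-\varepsilon/2$, all states are regular, $\beta_t\ge\underline\beta+\nu t$ for all $t$, and $x_t$ converges.
\end{lemma}

\begin{proof}
Fix $\gamma>0$ with $\gamma<\alpha-\frac12$ and $\gamma\le\frac{1-\vartheta}2\min\{\bar\eta,c'/c\}$. For $\rho\in(0,1)$ and $t_0\ge2$, define
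\[
t_1=t_0^\alpha,\qquad\rho_t=\rho\,(1+t/t_1)^{-\gamma},\qquad\Theta=\sum_{t\ge0}\frac{\eta_t^2+(\underline\beta+\nu t)^{-2}}{\rho_{t+1}^2}.
\]
Since $\rho_{t+1}^{-2}\le\rho^{-2}(t+2)^{2\gamma}$, we have $\Theta\to0$ as $\underline\beta,t_0\to\infty$ with $\rho$ fixed. We will choose $\rho$ small, then $\underline\beta$ large, and then $t_0$ large. In particular, we may assume that the initial state is regular, $\eta_t\le1$, $\underline\beta\ge c'$ and $\bar\beta\le ct_1$.

Let $T$ be the first time at which the state is not regular or $\max\{|U_t|,|w_t|\}>\rho_t$. All martingales below are stopped at $T$. By \eqref{eq:growth}, for $t\le T$,
\[
\underline\beta+\nu t\le\beta_t\le c(t+t_1).
\]

\emph{Step 1: $U_t$ and $w_t$.} Let $(V_t,\epsilon_t)$ be one of $(\pm U_t,\eta_t)$ or $(\pm w_t,c'/\beta_t)$. We have $(t+t_0)^\alpha\le t+t_1$, so $\epsilon_t\ge\min\{\bar\eta,c'/c\}/(t+t_1)$ in each case. Therefore, for $t<T$,
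\begin{equation}\label{eq:tube}
\frac{\rho_{t+1}}{\rho_t}\ge1-\frac\gamma{t+t_1}\ge1-\frac{1-\vartheta}2\,\epsilon_t .
\end{equation}
By \eqref{eq:contract},
\[
V_{t+1}\le(1-\epsilon_t)V_t+\epsilon_t\vartheta\rho_t+D_t,
\]
where $D_t$ is a martingale difference of size $\mathcal O(\eta_t+1/\beta_t)$ plus a term $\mathcal O(\beta_t^{-2})$.

Put $\vartheta'=(1+\vartheta)/2$ and $k_t=\max\{V_t/\rho_t,\vartheta'\}\le1$. Then $k_t-\vartheta\ge k_t(1-\vartheta)/2$, and \eqref{eq:tube} gives
\[
(1-\epsilon_t)V_t+\epsilon_t\vartheta\rho_t\le\rho_t\big(k_t-\epsilon_t(k_t-\vartheta)\big)\le k_t\rho_{t+1}.
\]
Thus $V_{t+1}/\rho_{t+1}\le\max\{V_t/\rho_t,\vartheta'\}+D_t/\rho_{t+1}$. As $V_0/\rho_0\le\vartheta'$, induction yields
\[
\frac{V_t}{\rho_t}\le\vartheta'+\max_{0\le j\le t}\sum_{i=j}^{t-1}\frac{D_i}{\rho_{i+1}}\qquad(t\le T).
\]
For small $\Theta$, Doob's inequality shows that, outside an event of probability $\mathcal O(\Theta)$, all partial sums of $D_i/\rho_{i+1}$ are at most $(1-\vartheta')/2$ in absolute value. Off this event, $\max\{|U_t|,|w_t|\}\le\rho_t$ for all $t\le T$.

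\emph{Step 2: $Y_t$.} Let $t_2=\lceil t_1\rceil$. For $t<\min\{t_2,T\}$, \eqref{eq:xstep} writes $Y_{t+1}-Y_t$ as a martingale difference of size $\mathcal O(\eta_t)$ plus a term $\mathcal O(\eta_t\rho^2+\eta_t/\beta_t)$. Here $\sum_{t<t_2}\eta_t\le2\bar\eta$.

For $t_2\le t<T$ we use $\tilde Y=Y-wX$ instead. By \eqref{eq:xstep} and \eqref{eq:wstep},
\[
\tilde Y_{t+1}-\tilde Y_t=-X_t(w_{t+1}-w_t)+\mathcal O(\eta_t/\beta_t).
\]
By \eqref{eq:contract}, this is a martingale difference of size $\mathcal O(1/\beta_t)$ plus a term $\mathcal O(\rho_t^2/\beta_t+\beta_t^{-2}+\eta_t/\beta_t)$. We have
\[
\sum_{t\ge t_2}\frac{\rho_t^2}{\nu t}\le\frac{\rho^2}\nu\Big(1+\frac1{2\gamma}\Big),\qquad\sum_{t<T}\Big(\frac1{\beta_t^2}+\frac{\eta_t}{\beta_t}\Big)\le2\Theta .
\]
Both martingales have variance $\mathcal O(\rho^2\Theta)$. So they stay within $\rho$ of zero outside another event of probability $\mathcal O(\Theta)$. Since $|Y_t-\tilde Y_t|\le\Lambda\rho^2$, we obtain
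\[
|e_t|\le C'(\rho+\Theta)\qquad(t\le T),
\]
where $C'$ may depend on $\bar\eta$ and $\gamma$, but not on $\rho$, $\underline\beta$ or $t_0$.

\emph{Step 3: conclusion.} Work off the two exceptional events, and suppose $T<\infty$. At time $T$ we have $\max\{|U_T|,|w_T|\}\le\rho_T$, $|e_T|\le C'(\rho+\Theta)$ and $\beta_T\ge\underline\beta$. By \eqref{eq:wstep}, also $|\delta_T-a|=\mathcal O(\rho+1/\underline\beta)$. If $\rho$, $1/\underline\beta$ and $\Theta$ are small enough, this state is regular, which contradicts the definition of $T$.

Hence $T=\infty$ with probability $1-\mathcal O(\Theta)\ge1-\varepsilon/2$. On this event $X_t\to0$ and $w_t\to0$. By Step 2, $\tilde Y_t$ is an $L^2$-bounded martingale plus an absolutely convergent series, so it converges almost surely. Thus $x_t$ converges.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}(b)}

First consider the \emph{frozen} recursion, in which $B_t$ is updated by \eqref{eq:bfgs} with $g_t=(\zeta_t,G)$, $s_t=-H_tg_t$ and $y_t=J_{\omega_t}s_t$. We claim that, from every $B_0$,
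\begin{equation}\label{eq:frozen}
\beta_t\to\infty,\qquad w_t\to0,\qquad\delta_t\to a\qquad\text{almost surely.}
\end{equation}

Fix $G_1\in(G,\Gamma)$ and let $Z_t=(B_t)_{22}-G_1^2(B_t)_{11}$. Since $g_Y^2\le G_1^2g_X^2$, the term subtracted in \eqref{eq:bfgs} can only increase $Z_t$. Using $y_X^2\le a\,y^\top s$, we get
\[
Z_{t+1}-Z_t\ge\frac{y_Y^2}{y^\top s}-aG_1^2,\qquad\text{where}\qquad\frac{y_Y^2}{y^\top s}=c-(ac-b^2)\frac{s_X^2}{s^\top J_\omega s}\in[0,c].
\]
The vector $s$ is independent of $\omega$. If $s_X\ne0$ and $\tau=s_Y/s_X$, the average of $s_X^2/s^\top J_\omega s$ over $\omega$ is
\[
\frac{a+c\tau^2}{(a+c\tau^2)^2-4b^2\tau^2}\le\frac1a,\qquad\text{provided that } ac\ge4b^2 .
\]
The proviso is equivalent to $3(\kappa-1)^2\le(\kappa+1)^2$, which holds for $\kappa\le3$. If $s_X=0$, the average is zero. So $\E_t[y_Y^2/y^\top s]\ge b^2/a=a\Gamma^2$. The strong law for bounded martingale differences gives
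\[
\liminf_t Z_t/t\ge a(\Gamma^2-G_1^2)>0\qquad\text{almost surely.}
\]
Since $\beta_t\ge Z_t$, it follows that $\sum_t\beta_t^{-2}<\infty$.

When $Z_t>0$ we have $|w_t|<1/G_1$, $\delta_t/\beta_t<G_1^{-2}$ and $|n|\ge1-G/G_1$. Then $\tau$ is bounded, and so is $\delta_{t+1}\le m$. Hence \eqref{eq:wstep} applies for all large $t$. By the symmetry of $\zeta$,
\[
\varphi=\E_t\frac G{\zeta+w_tG}=-w_tG^2\,\E_t\frac1{\zeta^2-w_t^2G^2},
\]
so $w_t\varphi\le0$. Therefore, for all large $t$,
\[
\E_tw_{t+1}^2\le w_t^2-2cw_t^2/\beta_t+\mathcal O(\beta_t^{-2}).
\]
The positive parts of $\E_tw_{t+1}^2-w_t^2+2cw_t^2/\beta_t$ are thus adapted and almost surely summable. By the Robbins--Siegmund theorem, $w_t^2$ converges and $\sum_tw_t^2/\beta_t<\infty$. As $\beta_t\le\beta_0+ct$, the limit is zero. Then $\delta_t\to a$ by \eqref{eq:wstep}, which proves \eqref{eq:frozen}.

Choose $T_0$ so that the frozen matrix at time $T_0$ satisfies the conditions on $(w,\delta,\beta)$ in \eqref{eq:init} with probability at least $1-\varepsilon/4$, where $\bar\beta:=\beta_0+cT_0+1$. Run online BFGS from $x_0=z$ on the same samples. For \eqref{eq:example}, $B_{t+1}$ is a continuous function of $(B_t,g_t,\omega_t)$ when $g_t\ne0$, and it does not otherwise depend on $\eta_t$. So, as $t_0\to\infty$, the first $T_0$ iterates tend to $z$ and the first $T_0$ matrices tend to the frozen ones, path by path.

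The inequalities in \eqref{eq:init} are strict. For large $t_0$, with probability at least $1-\varepsilon/2$, the iterates therefore stay in $\cD$ until time $T_0$ and \eqref{eq:init} holds at that time. Apply Lemma~\ref{lem:trap} from time $T_0$, with $t_0+T_0$ in place of $t_0$.\qed

\section{Proofs in Section~\ref{sec:batch}}

Let $\bar f_t$ be the mini-batch function at iteration $t$ and $\bar g(x)$ a mini-batch gradient. Assumption~\ref{as:f} holds for $\bar f_t$ with the same $\mu$ and $L$. On $\cD$, the fourth moment of $g(x,\xi)$ is bounded and its covariance is uniformly positive definite, by continuity and compactness. In Steps 1--3, constants depend only on the problem and $\cD$.

\emph{Step 1: the noise condition.} The Berry--Esseen theorem gives $\Prob(|u^\top\bar g(x)|\le1/N)\le CN^{-1/2}$, uniformly over $x\in\cD$ and unit $u$. Markov's inequality gives $\Prob(\|\bar g(x)\|>\sqrt N)\le C/N$. So Assumption~\ref{as:noise} holds for large $N$, with $\epsilon_0=N^{-3/2}$ and $p=CN^{-1/2}$. The variance of $\bar g(x)$ is at most $C/N$. By Theorem~\ref{thm:upper} and strong convexity, almost surely on $\cE$,
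\begin{equation}\label{eq:ball}
\limsup_t\|x_t-x_*\|^2\le C/N .
\end{equation}

\emph{Step 2: the bound on $\bar\chi$.} From now on $P=\nabla^2F(x_*)$. We have $y_t=J_ts_t$, where $J_t$ is the average of $\nabla^2\bar f_t$ over the segment $[x_t,x_{t+1}]$. Since $-\log m_t\le1/m_t-1$ and $m_t\ge1/\kappa$,
\[
\chi_t\le\frac{\|\hat y_t-\hat s_t\|^2}{m_t\|\hat s_t\|^2}\le\frac\kappa{\mu^2}\|J_t-P\|^2 .
\]
Moreover,
\[
\|J_t-P\|\le\|\nabla^2\bar f_t(x_*)-P\|+M\max\{\|x_t-x_*\|,\|x_{t+1}-x_*\|\}.
\]
The first terms on the right are independent and identically distributed, with second moment at most $dL^2/N$. The strong law and \eqref{eq:ball} give $\bar\chi\le C/N$ almost surely on $\cE$.

\emph{Step 3: the bound on $\cA_t$.} For $x_t\in\cD$, write $v_t^\top\hat g_t=\varsigma+Q$, where $\varsigma=\|P^{-1/2}\nabla F(x_t)\|$ and $\E_tQ=0$. We have $\E_tQ^2\ge1/(CN)$ and $\E_tQ^4\le C/N^2$. H\"older's inequality gives
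\[
\E_t|Q|\ge(\E_tQ^2)^{3/2}/(\E_tQ^4)^{1/2}\ge1/(C\sqrt N).
\]
Also $\E_t|\varsigma+Q|\ge\max\{\varsigma,\E_t|Q|-\varsigma\}\ge\frac13(\varsigma+\E_t|Q|)$. By the Cauchy--Schwarz inequality,
\[
\cA_t\ge\frac{(\E_t|v_t^\top\hat g_t|)^2}{\E_t\|\hat g_t\|^2}\ge\frac{\big(\varsigma+1/(C\sqrt N)\big)^2}{9(\varsigma^2+C/N)}\ge\cA_*,
\]
where $\cA_*>0$ does not depend on $N$. Together with Step 2 and Proposition~\ref{pr:gain}, this yields deterministic $N_0$ and $\underline h>0$ such that, for $N\ge N_0$,
\begin{equation}\label{eq:hbar}
\liminf_T\frac1T\sum_{t<T}h_t>\underline h\qquad\text{almost surely on }\cE .
\end{equation}

\emph{Step 4: convergence.} By \eqref{eq:gain} and $P\preceq LI$, we have $\nabla F(x_t)^\top H_t\nabla F(x_t)\ge2h_t\Delta_t/\kappa$. Proposition~\ref{pr:stable}(b) shows that $\Delta_t$ converges and $\sum_t\eta_th_t\Delta_t<\infty$. Lemma~\ref{lem:abel} and \eqref{eq:hbar} show that $\sum_t\eta_th_t=\infty$. Hence $\Delta_t\to0$, which proves (a).

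\emph{Step 5: the rate.} Let $\bar\eta_0=\kappa/(2\underline h)$, $\gamma\in(0,1)$ and $\epsilon_t=2\eta_th_t/\kappa$. Define
\[
W_0=1,\qquad W_{t+1}=\min\{e^{\epsilon_t}W_t,\ (t+2)^\gamma\}.
\]
The weight $W_{t+1}$ is known before $\xi_t$ is drawn. So \eqref{eq:descent} and $1-\epsilon_t\le e^{-\epsilon_t}$ give
\[
\E_t[W_{t+1}\Delta_{t+1}]\le W_t\Delta_t+C(t+2)^\gamma\eta_t^2\|H_t\|^2(1+\Delta_t).
\]
By Proposition~\ref{pr:stable}(a), the last term is summable almost surely on $\cE$. Hence $W_t\Delta_t$ is bounded there.

Unrolling the recursion gives $W_t=\min_{0\le j\le t}(j+1)^\gamma\exp(\sum_{k=j}^{t-1}\epsilon_k)$. Since $j\eta_j$ is bounded and $\bar\eta\ge\bar\eta_0$, Lemma~\ref{lem:abel} and \eqref{eq:hbar} give
\[
\sum_{k=j}^{t-1}\epsilon_k\ge\log\frac{t+t_0}{j+t_0}-C_1
\]
for a finite random $C_1$ that does not depend on $j$ or $t$. It follows that $\liminf_tW_t/t^\gamma>0$, and so $\Delta_t=\mathcal O(t^{-\gamma})$.\qed

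\end{document}
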